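# Charged Black Hole Inspirals: Chirp Mass Bias to All Orders in the Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chirp mass that uncharged templates assign to an inspiral of black holes with hidden U(1) charge, without expanding in the dipole flux. The best template with $k$ free post-Newtonian coefficients reproduces the chirp rate of the signal at $k$ frequencies, and the bias is an elementary function of these frequencies. It follows that the generalised chirp mass is overestimated for every noise curve, between optimal bounds set by the dipole fraction of the power at the band edges. Each additional free coefficient strictly increases the bias. We prove these statements for the noise-weighted least squares fit. We then show that the formula and the bounds also hold at the global maximum of the matched filter, whenever the mismatch is below an explicit threshold. Finally, we bound the loss of signal-to-noise ratio from both sides. Above a mass scale set by the detector and the band, it stays small for all charges. In a 30–60 Hz Advanced LIGO example, the chirp mass is overestimated by more than a factor of two at a fitting factor above 0.99.

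## 1 Introduction

Searches for gravitational waves (GWs) from black hole (BH) binaries use templates in which both components are neutral. This is well justified for electromagnetic charge. A charge belonging to a dark sector, however, could be large and long-lived [1]. It would modify Kepler's law and add dipole radiation, and a neutral template would absorb part of these effects into its masses.

Christiansen, Beltrán Jiménez and Mota [2] quantified this for Newtonian templates. They linearised in the ratio of dipole to quadrupole power, which they kept below about 0.1. An analytic least squares fit and a numerical matched filter both overestimated a generalised chirp mass, by up to about 5%. They left two questions open. Does the bias continue to grow beyond the linear regime while the signal remains detectable? And does it cancel when higher post-Newtonian (PN) orders are included?

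Charged waveforms are now known to higher accuracy. The flux has been computed at next-to-leading order [3] and at 2PN order [4]. Zhang et al. [5] give separate expansions of the phase for the quadrupole-dominated and dipole-dominated regimes, and point out that both fail in between. Charges of observed events have been constrained with the first type of expansion [5, 6]. Closest to our subject, Bozzola and Paschalidis [7] studied the degeneracy between charge and chirp mass in numerical relativity, for a GW150914-like binary with charge-to-mass ratios up to 0.4. General studies of waveform bias rely on the linear-signal approximation [8, 9, 10] or on simulated signals [11]. We know of no earlier analytic result for the bias that holds at arbitrary dipole strength or for an arbitrary noise curve.

In this work we obtain such a result and use it to answer both questions for the inspiral. Our main tool is the classical counting of zeros in Chebyshev systems [12], which allows us to avoid evaluating any noise integral.

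The paper is organised as follows. Section 2 defines the signals and templates. Section 3.1 derives the bias formula (12) and the bounds (14), Section 3.2 extends them to the matched filter, and Section 3.3 relates the bias to the loss of signal-to-noise ratio (SNR). Section 3.4 gives numbers, all obtained from closed-form expressions. Technical estimates are proved in the appendices.

**Notation:** We set $G=c=1/4\pi\epsilon_0=1$. The orbital frequency is $\omega=\pi f$, and we write $y=\omega^{1/3}$, $u=\ln\omega$ and $D=\mathrm d/\mathrm du$. The band is $[\omega_-,\omega_+]$, with $L=\ln(\omega_+/\omega_-)$. Subscripts $\pm$ on a function of frequency denote its values at the edges.

## 2 Modelling the Inspiral

### 2.1 Energy Emission and Phase

Consider a quasi-circular binary with masses $m_i$, charge-to-mass ratios $\sigma_i$, total mass $M$, reduced mass $\mu$ and chirp mass $\mathcal M=\mu^{3/5}M^{2/5}$. Energy balance with dipole and quadrupole emission gives [2]

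$$\dot\omega=\frac{96}{5}\mathcal M_*^{5/3}\omega^{11/3}\left(1+\epsilon\,\omega^{-2/3}\right),\tag{1}$$

where

$$\mathcal M_*=\tilde G^{2/5}\,\Xi^{3/5}\mathcal M,\qquad \epsilon=\frac{5\mu(\sigma_1-\sigma_2)^2}{48\mathcal M_*^{5/3}}.\tag{2}$$

Here $\mathcal M_*$ is the generalised chirp mass, $\tilde G=1-\sigma_1\sigma_2>0$ and $\Xi=1+\mu^2(\sigma_1/m_1+\sigma_2/m_2)^2/4$. The complete next-to-leading order chirp rate also has the form (1), with a corrected $\Xi$ (see equation (22) of [5]). We will only use that $\mathcal M_*$ and $\epsilon$ are positive.

We describe the fraction $s$ of the power emitted by the dipole by an angle $\theta\in(0,\pi/2)$:

$$s=\frac{\epsilon}{y^2+\epsilon}=\sin^2\theta,\qquad \tan\theta=\frac{\sqrt\epsilon}{y}.\tag{3}$$

It decreases with frequency, since $Ds=-\frac23s(1-s)$.

In the stationary phase approximation the signal is $A_se^{i\Psi_s}$, with $A_s\propto\omega^{-7/6}\sqrt{1-s}$. We characterise any phase $\Psi$ by the function $\lambda$ defined through

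$$\frac{\mathrm d^2\Psi}{\mathrm d\omega^2}=\frac{2}{\dot\omega}=\frac{5}{48}\,\omega^{-11/3}\lambda(y).\tag{4}$$

The two integration constants are the coalescence time and phase. For (1) we have $\lambda_s=\mathcal M_*^{-5/3}(1-s)$.

### 2.2 Post-Newtonian Corrections

At higher PN order, $\lambda_s/y^2$ is a ratio of two series, which come from the binding energy and the flux. Expanding the whole denominator fails when $\epsilon\sim y^2$. We therefore keep the quadratic factor that generalises $y^2+\epsilon$, and expand only the rest. This defines signals of the form

$$\lambda_s=\frac{y^2P(y)}{Q(y)},\qquad Q=(y-y_0)(y-\bar y_0),\tag{5}$$

where $P$ is a real polynomial of degree at most $k$, $\operatorname{Im}y_0>0$ and $P(y_0)\ne0$.

If $y_0=i\sqrt\epsilon$ and $P(y_0)=\mathcal M_*^{-5/3}$ is positive, polynomial division gives

$$\lambda_s=\mathcal M_*^{-5/3}(1-s)+\sum_{j=2}^kc_jy^j.\tag{6}$$

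This is the model (1) with arbitrary PN terms added to its phase. We derive the bias formula for all signals (5), and work out its consequences for (6).

### 2.3 Uncharged Templates

The templates have amplitude $A_T\propto\omega^{-7/6}$, free coalescence time and phase, and

$$\lambda_T=\lambda_0+\sum_{j=2}^k\lambda_jy^j,\qquad \lambda_0=\mathcal M_{\rm new}^{-5/3},\tag{7}$$

where $\mathcal M_{\rm new}$ is the inferred chirp mass. As in general relativity, there is no term linear in $y$. The case $k=1$ is the Newtonian family. The cases $k=2,3,4$ successively free the mass ratio, the spin-orbit parameter and the spin-spin parameter [13]. We use the coefficients as linear coordinates, as in [14], and let them take all real values. The template phases then form a vector space $T_k$ of dimension $k+2$.

Let the noise spectral density $S_n$ be any positive continuous function on the band. The normalised overlap of signal and template depends on the residual phase $r=\Psi_s-\Psi_T$ as

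$$\mathcal O=\mathcal O_A\,(1-\delta[r]),\qquad \delta[r]=\int w\,(1-\cos r)\,\mathrm du.\tag{8}$$

The weight $w\propto\omega A_sA_T/S_n$ has unit integral. The factor $\mathcal O_A$ is the normalised overlap of the two amplitudes, and is the same for all templates.

We write $\delta$ for the infimum of $\delta[r]$ over $T_k$. The fitting factor [15], which is the fraction of the optimal SNR recovered, is then $\mathrm{FF}=\mathcal O_A(1-\delta)$. We also write $\|r\|^2=\int wr^2\,\mathrm du$. Since we study the systematic bias, no noise realisation is added.

## 3 Non-Linearised Parameter Estimation

### 3.1 A Least Squares Approach

The least squares template minimises $\|r\|$, so its residual is orthogonal to $T_k$. We first show that this forces the two chirp rates to cross.

Take as a basis of $T_k$ the functions $1$ and $\omega$, followed by phases with $\lambda=1,y^2,\dots,y^k$. A non-zero combination of the first $j+1$ of these has at most $j$ positive zeros, counted with multiplicity. This is clear if the combination is linear in $\omega$. Otherwise its $\lambda$ is a non-zero polynomial with at most $j-1$ terms. By Descartes' rule $\lambda$ has at most $j-2$ positive zeros, and Rolle's theorem gives the claim. We obtain a standard property of Chebyshev systems [12]:

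> **(S)** A continuous function with finitely many zeros that is orthogonal to $T_k$ changes sign at least $k+2$ times inside the band.

Indeed, suppose it changes sign at only $j\le k+1$ points. Some non-zero combination of the first $j+1$ basis functions vanishes at those points. These zeros are simple and there are no others. The product of the two functions therefore has a fixed sign, which contradicts orthogonality.

The residual is analytic, and it is not constant because $\lambda_s$ has a pole at $y_0$. By (S) it has $k+2$ zeros. Applying Rolle's theorem twice, we find points $y_1<\dots<y_k$ inside the band at which

$$\lambda_T(y_i)=\lambda_s(y_i).\tag{9}$$

The noise curve influences the bias only through the position of these points.

We now solve (9) for $\lambda_0$. The polynomial $Q(\lambda_s-\lambda_T)$ has degree at most $k+2$, so

$$y^2P-Q\lambda_T=W\,U,\qquad W(y)=\prod_{i=1}^k\left(1-\frac{y}{y_i}\right),\tag{10}$$

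with $U$ a real polynomial of degree at most two. Put $\beta=\sum_i1/y_i$. Near $y=0$ we have $\lambda_T=\lambda_0+O(y^2)$ and $1/W=1+\beta y+O(y^2)$. This fixes $U$ up to a real constant $\gamma$:

$$U=-\lambda_0\left(Q+|y_0|^2\beta y\right)+\gamma y^2 .$$

Evaluating (10) at $y_0$ and dividing by $y_0^2W(y_0)$ gives $P(y_0)/W(y_0)=\gamma-\lambda_0\beta\bar y_0$. The imaginary part of this equation is

$$\lambda_0=\frac{\operatorname{Im}\left[P(y_0)/W(y_0)\right]}{\beta\operatorname{Im}y_0}.\tag{11}$$

For the signals (6) we have $1-y_0/y_i=e^{-i\theta_i}/\cos\theta_i$, where $\theta_i=\theta(y_i)$. We thus arrive at our main formula,

$$\boxed{\;B\equiv\left(\frac{\mathcal M_*}{\mathcal M_{\rm new}}\right)^{5/3}=\frac{\sin(\theta_1+\dots+\theta_k)\,\prod_i\cos\theta_i}{\sum_i\tan\theta_i},\qquad \theta_+<\theta_i<\theta_- .\;}\tag{12}$$

It is exact in $\epsilon$, and the $c_j$ do not appear in it.

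**Sign of the bias.** Write $\Theta=\sum_i\theta_i$. Since $\sin\Theta<\Theta<\sum_i\tan\theta_i$, we always have $B<1$. Hence $\mathcal M_{\rm new}>\mathcal M_*$ whenever the fit has a positive chirp mass, which is automatic for $k\le2$.

For larger $k$ the inferred mass diverges as $\Theta\to\pi$. If $s_+\ge3/4$ for $k=3$, or $s_+\ge1/2$ for $k=4$, then $\pi<\Theta<2\pi$. The fit then has $\lambda_0<0$ and corresponds to no neutral binary.

**Optimal bounds.** For $\Theta<\pi$,

$$\frac{\partial\ln B}{\partial\theta_j}=\cot\Theta-\tan\theta_j-\frac{\sec^2\theta_j}{\sum_i\tan\theta_i}<0.\tag{13}$$

The sign is evident for $\Theta\ge\pi/2$. For $\Theta<\pi/2$ it follows from $\tan\Theta\ge\sum_i\tan\theta_i$. Therefore, if $k\theta_-\le\pi$,

$$\boxed{\;b_k(s_+)^{-3/5}<\frac{\mathcal M_{\rm new}}{\mathcal M_*}<b_k(s_-)^{-3/5},\qquad b_k=\frac{\sin k\theta\,\cos^{k+1}\theta}{k\sin\theta}.\;}\tag{14}$$

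In terms of the dipole fraction,

$$b_1=1-s,\quad b_2=(1-s)^2,\quad b_3=(1-s)^2\left(1-\tfrac43s\right),\quad b_4=(1-s)^3(1-2s).$$

Both ends of the interval (14) increase with $\epsilon$. Neither can be improved without information about the noise. To see this, let $w$ tend to a weight supported on a narrow sub-band at one edge. The projection onto $T_k$ converges to the projection for that sub-band, to which (14) also applies.

For a weak dipole the bounds become

$$b_k^{-3/5}=1+\frac{(k+1)(k+2)}{10}\,s+O(s^2).\tag{15}$$

The coefficient of $s$ is $3/5$, $6/5$, $2$ and $3$ at Newtonian, 1PN, 1.5PN and 2PN order.

**Dependence on the PN order.** The intervals for different $k$ may overlap. Nevertheless, for any fixed weight the bias increases strictly from $k$ to $k+1$, provided $(k+1)\theta_-\le\pi$.

To prove this we may set all $c_j=0$, since they only shift the $\lambda_j$ with $j\ge2$. Apply (10) to the fit in $T_{k+1}$. The real part of the equation preceding (11) determines $\gamma$, and the leading coefficient of $U$ is

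$$\gamma-\lambda_0=\mathcal M_*^{-5/3}\left(\cos\Theta-\frac{\sin\Theta}{\sum_i\tan\theta_i}\right)\prod_i\cos\theta_i<0 .$$

The sign follows as in (13), the inequality for the tangents being strict for two or more angles. Comparing the coefficients of $y^{k+3}$ in (10) shows that $\lambda_{k+1}$ has sign $(-1)^{k+1}$.

Now subtract the fit in $T_k$ from the fit in $T_{k+1}$. The difference is orthogonal to $T_k$, so by (S) its polynomial $\Delta\lambda$ has $k$ positive zeros. It has at most $k+1$ terms, which by Descartes' rule must all be present and alternate in sign. The highest coefficient is $\lambda_{k+1}$, so the lowest is $\Delta\lambda_0<0$. The inferred chirp mass has therefore increased.

### 3.2 Matched Filtering

A matched filter minimises $\delta[r]$ instead of $\|r\|$. This problem is not convex, because a template can slip by whole cycles relative to the signal. We now show that any such slip costs a definite amount of SNR.

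Choose $p$, $C>0$ and $\varrho\ge1$ such that

$$Ce^{pu}\le w\le\varrho\,Ce^{pu}\tag{16}$$

on the band, which is always possible. In Appendix A we prove that, for every residual $r$, every sub-interval $I$ of the band and either endpoint $u_e$ of $I$,

$$r(u_e)^2\int_Iw\,\mathrm du\le K\int_Iwr^2\,\mathrm du.\tag{17}$$

The constant is

$$K=\varrho\max_\pm\Big[(n^2+\Lambda_\pm L)\max\{1,H(\mp pL)\}\Big],\qquad \Lambda_\pm=\sum_a\max\{0,\pm(2a+p)\},\tag{18}$$

where $H(z)=(e^z-1)/z$. The sum runs over the $n$ numbers

$$a=0,\ 1,\ a_\pm,\ a_\pm+\alpha,\ \dots,\ a_\pm+(n-3)\alpha,$$

with $a_-=-7/3$ and $a_+=-5/3$. We take $(n,\alpha)=(k+3,\,2/3)$ for $k\le2$ and $(n,\alpha)=(k+5,\,1/3)$ otherwise. Notice that $K$ does not grow with the number of cycles.

Suppose that $r$ equals an odd multiple of $\pi$ somewhere in the closed band. There are finitely many such points, and they cut the band into intervals $I$. On each interval there is an integer $j$ with $|r-2\pi j|\le\pi$, and equality holds at one endpoint at least. The function $r-2\pi j$ is again a residual. Using (17) and $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$, we get

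$$\int_Iw\,(1-\cos r)\,\mathrm du\ge\frac{2}{\pi^2}\int_Iw\,(r-2\pi j)^2\,\mathrm du\ge\frac2K\int_Iw\,\mathrm du .$$

Summing over the intervals gives $\delta[r]\ge2/K$. Consequently, every template with $\delta[r]<2/K$ has $|r|<\pi$ throughout the band, once its constant phase is shifted by a multiple of $2\pi$.

Assume now that

$$\delta<2/K.\tag{19}$$

The templates with $|r|\le\pi$ form a compact set, so the overlap attains its global maximum. At a maximum, differentiating (8) shows that $\sin r$ is orthogonal to $T_k$. Since $|r|<\pi$, the functions $\sin r$ and $r$ have the same zeros. Property (S) then gives $k+2$ zeros of $r$, and (9) follows as before.

We conclude that *under condition (19), the formula (12) and the bounds (14) hold exactly at every global maximum of the matched filter.* The same argument covers any stationary point with $\delta[r]<2/K$, such as an interior maximum of a template family with restricted parameter ranges.

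### 3.3 Loss of Signal-to-Noise Ratio

Let $d=\min\|r\|$ be the least squares distance of the signal from $T_k$. From $2x^2/\pi^2\le1-\cos x\le x^2/2$ we have

$$\frac{2}{\pi^2}d^2\le\delta\le\frac12d^2 .\tag{20}$$

The upper bound always holds, and the lower bound holds under (19).

We define a mass scale of the detector and band by

$$\mathcal M_d^{5/3}=\min_{\Psi\in T_1}\left\|\tfrac1{64}\,\omega^{-5/3}\ln\omega-\Psi\right\| .\tag{21}$$

The source enters (21) only through the factor $\sqrt{1-s}$ in $w$. This factor varies by at most $e^{L/3}$ over the band, so it changes (21) by at most $e^{\pm L/6}$. In Appendix B we show that, for $k=1$,

$$d=\bar s(1-\bar s)\left(\frac{\mathcal M_d}{\mathcal M_*}\right)^{5/3}\quad\text{for some }\bar s\in[s_+,s_-].\tag{22}$$

For $k=1$, equation (12) reads $B=1-s(y_1)$. Since $|D\ln[s(1-s)]|\le2/3$, the ratio of $\bar s(1-\bar s)$ to $B(1-B)$ lies between $e^{-2L/3}$ and $e^{2L/3}$. Under (19) we therefore obtain a two-sided relation between bias and SNR loss:

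$$\frac{2}{\pi^2}e^{-4L/3}\,Y^2\le\delta\le\frac12e^{4L/3}\,Y^2,\qquad Y=(1-B)\left(\frac{\mathcal M_d}{\mathcal M_{\rm new}}\right)^{5/3}.\tag{23}$$

A well-matched signal with $\mathcal M_{\rm new}\ll\mathcal M_d$ must thus have $B$ close to one. Light binaries cannot hide a large dipole-induced bias.

For heavy binaries the opposite is true. As $s(1-s)\le1/4$, equations (20) and (22) give, for every charge,

$$\delta\le\frac1{32}\left(\frac{\mathcal M_d}{\mathcal M_*}\right)^{10/3}.\tag{24}$$

This holds for every $k$, because $T_k$ contains both $T_1$ and the $c_j$ terms. It also provides a direct way of verifying (19).

The amplitude loss is bounded as well. Let $X=A_s/A_T$, and let brackets denote the average with weight $\omega A_T^2/S_n$. Averaging $(X_+-X)(X-X_-)\ge0$ gives

$$(X_++X_-)\langle X\rangle\ge\langle X^2\rangle+X_+X_-\ge2\sqrt{X_+X_-\langle X^2\rangle}.$$

Since $\mathcal O_A=\langle X\rangle/\sqrt{\langle X^2\rangle}$ and $X_+/X_-\le e^{L/3}$, we find

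$$\mathrm{FF}\ge\frac{1-\frac1{32}(\mathcal M_d/\mathcal M_*)^{10/3}}{\cosh(L/6)}.\tag{25}$$

### 3.4 Results

We first return to the regime of [2], where $k=1$ and $\epsilon\omega_-^{-2/3}\le0.1$. Here (14) limits the bias to $1.1^{3/5}-1\approx5.9\%$, whatever the mass, duration or noise. This is consistent with the nearly identical maximal biases, 4–4.7%, that they found in three quite different scenarios. The comparison is approximate, because their fits hold the coalescence time fixed.

The bias in the actual chirp mass is $\mathcal M_{\rm new}/\mathcal M=(\tilde G^{2/3}\Xi/B)^{3/5}$. Within the range of (14), it is an overestimate if $\tilde G^{2/3}\Xi\ge b_k(s_+)$. With the $\Xi$ of Section 2.1, this includes all binaries with $\sigma_1\sigma_2\le0$. It is an underestimate if $\tilde G^{2/3}\Xi\le b_k(s_-)$.

To go beyond the linear regime, we take the Advanced LIGO noise fit [16] used in [2], on the band 30–60 Hz. This is close to the 34–62 Hz covered by their GW150914 scenario. Appendix C shows that, for all charges,

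$$\mathcal M_d\le6M_\odot,\qquad K\le81\ \ (k=1),\qquad K\le382\ \ (k\le4).\tag{26}$$

By (24) and (25), every binary with $\mathcal M_*\ge7M_\odot$ then has $\mathrm{FF}>0.97$ and satisfies (19) for $k=1$.

As an example, let $m_1=m_2=15M_\odot$ and $\sigma_1=-\sigma_2=\sigma$, so that $\mathcal M_*\ge\mathcal M\approx13.06M_\odot$. Then $\delta<0.0024<2/382$, and Section 3.2 applies for every $\sigma$ and all $k\le4$. Table 1 lists the intervals (14) for Newtonian templates.

| $\sigma$ | dipole fraction $s$ | $\mathcal M_{\rm new}/\mathcal M$ | $\mathcal M_{\rm new}/M_\odot$ | FF |
|---|---|---|---|---|
| 0.1 | 0.04–0.07 | 1.03–1.05 | 13.4–13.7 | > 0.99 |
| 0.3 | 0.28–0.38 | 1.25–1.38 | 16.4–18.0 | > 0.99 |
| 0.5 | 0.49–0.61 | 1.64–1.92 | 21.4–25.1 | > 0.99 |
| 0.7 | 0.63–0.73 | 2.13–2.58 | 27.8–33.7 | > 0.99 |

*Table 1: Intervals containing the global maximum of the matched filter, for a $15+15\,M_\odot$ binary in the model (1)–(2). The mass intervals are rounded outwards.*

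At $\sigma=0.7$ this binary is assigned a chirp mass similar to that of GW150914, while less than 1% of the SNR in the band is lost. Freeing PN coefficients matters even at small charge. For $\sigma=0.1$, the overestimate of $\mathcal M$ lies within 3–5%, 5–10%, 9–16% and 14–24% for $k=1,2,3,4$ respectively.

## 4 Conclusions and Discussion

We have derived an exact formula for the chirp mass bias of a charged inspiral. It covers the quadrupole-dominated regime, the dipole-dominated regime and the transition between them, for any noise curve and any number of free PN coefficients. It holds without further conditions for the least squares fit, and under the explicit condition (19) for the matched filter.

This answers the two questions of [2] within the inspiral model. First, the bias does continue to grow beyond the linear regime. Binaries well above the mass $\mathcal M_d$ remain detectable at any charge, whereas those recovered well below it cannot combine a large dipole bias with a close Newtonian match. Second, additional free PN coefficients do not cancel the least squares bias. Each one increases it. Since only the form of the chirp rate was used, the same conclusions apply to massless scalar dipole radiation.

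Our results have the following limitations.

- They concern the dominant harmonic of a circular inspiral on a fixed band, in the stationary phase approximation. Signal and templates are taken at the same PN order.
- Realistic template families tie their higher coefficients to the masses and spins, and restrict the ranges of these parameters. Such curved families, and maxima on their boundaries, are not covered.
- Condition (19) is only sufficient, and it becomes more demanding on wide bands.
- Table 1 converts charges into $\mathcal M_*$ and $\epsilon$ with the model of Section 2.1. PN corrections to $\Xi$ will shift its entries.

A high fitting factor also means only that a search finds the signal. Parameter estimation on a loud event is sensitive to much smaller mismatches and can use the merger, so there is no conflict with the constraints of [5, 6, 7]. For the large biases in Table 1, the true binary would keep inspiralling beyond the frequency at which the template merges. Comparing the inspiral mass with the merger and ringdown mass is therefore a natural test, and (14) predicts the inspiral side of that comparison.

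## Appendix A: The Endpoint Inequality

Equation (17) is a Nikolskii-type inequality. A sharp version for exponential sums with non-negative exponents is Theorem 4.1 of [17]. Our residuals are not exponential sums, so we give a direct proof.

By (4), (6) and (7), every residual satisfies

$$(D^2-D)\,r=h(u)\,N(e^{\alpha u}),\qquad h=\frac{\omega^{-5/3}}{y^2+\epsilon},$$

where $N$ is a polynomial of degree at most $n-3$. For $k\le2$ only even powers of $y$ occur, which explains the choice $\alpha=2/3$. Also, $D\ln h=-\frac53-\frac23(1-s)$ lies in $[a_-,a_+]$.

Since $D^2-D=e^uDe^{-u}D$, the function $e^{pu/2}r$ lies in the span of the iterated integrals

$$\phi_1=g_1,\quad\phi_2=g_1\!\int\! g_2,\quad\dots,\quad\phi_n=g_1\!\int\! g_2\!\int\!\cdots\!\int\! g_n,$$

taken from a fixed base point, where

$$g_1=e^{pu/2},\qquad g_2=e^u,\qquad g_3=he^{-u},\qquad g_4=\dots=g_n=e^{\alpha u}.$$

Let $\Gamma$ be the Gram matrix of the $\phi_i$ in $L^2(I,\mathrm du)$, with $I=[u_0,u_0+\ell]$. Jacobi's formula and the Cauchy–Schwarz inequality give

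$$\frac{\mathrm d}{\mathrm d\ell}\ln\det\Gamma=\sum_{i,j}(\Gamma^{-1})_{ij}\,\phi_i\phi_j\Big|_{u_0+\ell}=\max_{\phi}\frac{\phi(u_0+\ell)^2}{\int_I\phi^2\,\mathrm du},\tag{A.1}$$

where the maximum is over the span. By Andréief's identity, $\det\Gamma$ is the integral of $(\det[\phi_i(u_j)])^2$ over $u_1<\dots<u_n$ in $I$.

In $\det[\phi_i(u_j)]$, extract the factors $g_1(u_j)$ and subtract adjacent columns. What remains is the analogous determinant for $g_2,\dots,g_n$, integrated over $n-1$ points that interlace the $u_j$. Iterating, we obtain

$$\det[\phi_i(u_j)]=\int\prod_{i=1}^n\ \prod_{t\in\text{row }i}g_i(t).$$

Here row 1 consists of the $u_j$. Row $i\ge2$ consists of $n+1-i$ integration variables that interlace row $i-1$. Hence $\det\Gamma$ is the integral of a positive function over two such arrays with a common first row, which makes $n^2$ variables in total.

Substitute $t=u_0+\ell x$ for each variable. This extracts a factor $\ell^{n^2}$ and makes the domain independent of $\ell$. Each array contributes $\sum_i\sum_{x\in\text{row }i}x\,D\ln g_i$ to the logarithmic $\ell$-derivative of the integrand.

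Let $\kappa_1,\dots,\kappa_n$ be the numbers $a+p/2$, with $a$ running in order through the list below (18) for the upper sign. Set $\kappa_0=0$. Then $D\ln g_i\le\kappa_i-\kappa_{i-1}$. Let $\Sigma_i$ be the sum of the $x$ in row $i$, with $\Sigma_{n+1}=0$. Interlacing in $[0,1]$ implies $0\le\Sigma_i-\Sigma_{i+1}\le1$. As all $x\ge0$, the contribution of one array is at most

$$\sum_i(\kappa_i-\kappa_{i-1})\Sigma_i=\sum_i\kappa_i(\Sigma_i-\Sigma_{i+1})\le\sum_i\max\{0,\kappa_i\}=\tfrac12\Lambda_+ .$$

Thus (A.1) is at most $n^2/\ell+\Lambda_+$. The reflection $u\to-u$ reverses all logarithmic derivatives and gives the corresponding bound at the lower endpoint. Altogether,

$$e^{pu_e}r(u_e)^2\le\left(\frac{n^2}{\ell}+\Lambda_\pm\right)\int_Ie^{pu}r^2\,\mathrm du ,$$

with the upper sign for the upper endpoint. Finally, $\int_Ie^{pu}\mathrm du=\ell\,e^{pu_e}H(\mp p\ell)$, where $H$ is increasing and $H(0)=1$. Using $\ell\le L$ and (16), we obtain (17) with the constant (18).

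## Appendix B: Distance to the Template Space

**Proof of (22).** The space $T_1$ is the kernel of $\mathcal L=(D+\frac53)D(D-1)$. With $\Phi=\frac1{64}\omega^{-5/3}\ln\omega$, direct differentiation gives

$$\mathcal L\Phi=\tfrac5{72}\,\omega^{-5/3},\qquad \mathcal L\Psi_s=\mathcal M_*^{-5/3}\,s(1-s)\,\mathcal L\Phi.\tag{B.1}$$

We use a comparison argument that goes back to Bernstein in polynomial approximation. If two analytic functions satisfy $0<\mathcal L\Phi_1\le\mathcal L\Phi_2$, then $\Phi_1$ is at least as close to $T_1$ as $\Phi_2$ is.

To prove it, let $r_2$ be the least squares residual of $\Phi_2$. By (S) it has three zeros. Let $r_1$ be $\Phi_1$ minus the element of $T_1$ that interpolates it at those zeros. For any other point $z$, the function $r_1(z)r_2-r_2(z)r_1$ has four zeros. Applying Rolle's theorem to each factor $D-a=e^{au}De^{-au}$ of $\mathcal L$, we find a point where $r_1(z)\mathcal L\Phi_2=r_2(z)\mathcal L\Phi_1$. Hence $|r_1(z)|\le|r_2(z)|$ for all $z$, which proves the claim.

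By (B.1), the quantity $d\,(\mathcal M_*/\mathcal M_d)^{5/3}$ therefore lies between the minimum and the maximum of $s(1-s)$ on the band. Continuity gives (22).

**An upper bound on $\mathcal M_d$.** We use the sharp Wirtinger–Sobolev inequality [18]: if $\psi$, $\psi'$ and $\psi''$ vanish at both ends of an interval of length $L$, then $\|\psi'''\|_2\ge(2\pi/L)^3\|\psi\|_2$ in the unweighted norm.

The operator $\mathcal L_p=e^{pu/2}\mathcal Le^{-pu/2}$ is a product of three factors $D-a$ with real constants $a$. Let $\chi$ be the component of $e^{pu/2}\Phi$ orthogonal to its kernel in the unweighted norm. Solve $\mathcal L_p^\dagger\psi=\chi$ with $\psi=\psi'=\psi''=0$ at the lower edge. Elements of the kernel can have arbitrary Cauchy data at the upper edge. Green's identity and the orthogonality of $\chi$ therefore force $\psi=\psi'=\psi''=0$ there too.

Plancherel's theorem and $|i\xi+a|\ge|\xi|$ give $\|\chi\|_2\ge\|\psi'''\|_2\ge(2\pi/L)^3\|\psi\|_2$. Hence

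$$\|\chi\|_2^2=\int\psi\,\mathcal L_p\chi\,\mathrm du\le\left(\frac{L}{2\pi}\right)^3\|\chi\|_2\,\|e^{pu/2}\mathcal L\Phi\|_2 .$$

Using (16), (B.1) and $C\int e^{pu}\mathrm du\le1$, we conclude that

$$\mathcal M_d^{5/3}\le\frac5{72}\left(\frac L{2\pi}\right)^3\omega_-^{-5/3}\left[\varrho\,\frac{H\big((p-\frac{10}3)L\big)}{H(pL)}\right]^{1/2}.\tag{B.2}$$

## Appendix C: Constants for the Advanced LIGO Example

With $x=f/215\,\mathrm{Hz}$ and $z=x^2$, the noise fit of [16] is $S_n\propto x^{-4.14}Z$, where

$$Z=1+x^{2.14}\,\big[111\,zR(z)-5\big],\qquad R=\frac{1-z+z^2/2}{1+z/2}.$$

On 30–60 Hz we have $L=\ln2$ and $R>0.89$, and $zR$ is increasing. Where the bracket is positive, $Z$ is increasing, so $Z\le Z(60\,\mathrm{Hz})<1.18$. Where it is negative, $Z\ge1+z(98.7z-5)>0.936$.

The function $\frac12\ln(1-s)$ has $u$-derivative $s/3$, and its second derivative lies in $[-\frac1{18},0]$. It therefore exceeds its chord, whose slope is in $[0,\frac13]$, by at most $L^2/144$. Since $w\propto\omega^{4.14-4/3}\sqrt{1-s}/Z$, condition (16) holds for every charge with

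$$\varrho=1.27\quad\text{and some}\quad p\in[2.80,\,3.14].$$

In this range $H(pL)<3.6$, and the lower sign gives the maximum in (18). We have $\Lambda_-=8-2p\le2.4$ for $k\le2$, and $\Lambda_-=12-3p\le3.6$ for $k=3,4$. Therefore

$$K\le1.27\times17.67\times3.6<81\quad(k=1),\qquad K\le1.27\times83.5\times3.6<382\quad(k\le4).$$

The ratio of the two $H$ functions in (B.2) is the mean of $(\omega/\omega_-)^{-10/3}$ with weight $e^{pu}$. It decreases with $p$ and is below $0.273$ at $p=2.80$. With $\omega_-M_\odot=4.642\times10^{-4}$, we find

$$(\mathcal M_d/M_\odot)^{5/3}\le33.6\,\sqrt{1.27\times0.273}<19.8<6^{5/3}.$$

This establishes (26).
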